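\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bdy}{\partial}
\newcommand{\from}{\colon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\injrad}{injrad}

\title[Drilling and filling beyond the perturbative range]{Bilipschitz bounds on drilling and filling \\ beyond the perturbative range}
\author{Claude}
\date{Autonomous unpublished manuscript}

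\begin{document}

\begin{abstract}
The known bilipschitz theorems for drilling and filling hyperbolic $3$--manifolds require the surgery to be a small perturbation. This paper removes that requirement. We show that a negatively curved metric which is hyperbolic outside a set $B$ is $J$--bilipschitz to the true hyperbolic metric on its thick part, outside an exceptional set. The exceptional set has size linear in the size of $B$, and it lies near $B$ when distance is measured through the thick part. The constants depend only on the curvature bounds, the thickness, and $J$.

There are two applications. The first is a uniform drilling theorem for geodesic links of any length and any positive tube radius. The second is a uniform filling theorem for all slopes longer than $2\pi$, including a bound on the loss of volume that does not depend on the volume of the manifold. The proofs use the natural map and Perelman's volume comparison in place of cone deformations.
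\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Drilling removes a link of closed geodesics from a hyperbolic $3$--manifold, and Dehn filling attaches solid tori to its cusps. Both operations change the topology only inside some solid tori. The hyperbolic metric, however, has to be found anew on the whole manifold. Geometrization says that the new metric exists, but it does not say that it resembles the old one anywhere.

It is therefore natural to ask how much of the old geometry survives. The useful answers are \emph{uniform}: their constants do not depend on the manifold. So far, uniform bilipschitz answers have been available when the surgery is a small perturbation. We give one for geodesics of any length, and for all slopes to which the $2\pi$--theorem applies.

\subsection{Prior work on drilling and filling}

Hodgson and Kerckhoff \cite{HK1,HK2} connected a cusped manifold to its fillings of large normalized length by a path of cone-manifolds. Brock and Bromberg \cite{BB} used such paths to prove their drilling theorem. It states that drilling a geodesic link changes the metric outside the thin tubes about the link by a factor of at most $J$, provided that the total length of the link is below a threshold $\ell_0(\epsilon,J)$. Futer, Purcell, and Schleimer \cite{FPS,FPS2} found an explicit threshold for the thick part; it is always less than $10^{-4}$. Hamenst\"adt and J\"ackel \cite{HJ}, extending work of Tian, replaced cone deformations by a perturbation argument for Einstein metrics. They can drill or fill any number of sparsely distributed components, provided that each tube is very wide or each slope is very long.

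Beyond this range there are still negatively curved metrics. Gromov and Thurston built one on every filling along slopes longer than $2\pi$ (see \cite{BH}), and Kerckhoff built one on the complement of every geodesic link (see \cite{Agol}). These metrics equal the old hyperbolic metric outside the surgery region, but they may be far from hyperbolic inside it. They have been compared with the true hyperbolic metric through volume, by Agol \cite{Agol}, by Agol, Storm, and Thurston \cite{AST}, and by Futer, Kalfagianni, and Purcell \cite{FKP}. The error in those comparisons is proportional to the volume of the whole manifold.

\subsection{Bilipschitz bounds for negatively curved models}

All manifolds are connected and oriented. We write $Y^{\geq\epsilon}$ for the set of points of $Y$ with injectivity radius at least $\epsilon/2$. The \emph{thick distance} between two subsets of $Y$ is the infimum, over paths joining them, of the length of the part of the path that lies in $Y^{\geq \epsilon}$. A \emph{$J$--bilipschitz embedding} is a $C^1$ embedding that changes the length of each tangent vector by a factor between $1/J$ and $J$.

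\begin{definition}\label{Def:Model}
Let $a\geq 1$. An \emph{$a$--model} is a triple $(M,g,B)$, where $g$ is a complete metric of finite volume on a $3$--manifold $M$, with sectional curvatures in $[-a^2,-a^{-2}]$, and $B\subset M$ is a non-empty compact set outside which $g$ has constant curvature $-1$. The \emph{size} of the model is the volume of the $1$--neighborhood of $B$.
\end{definition}

By geometrization, $M$ also carries a hyperbolic metric $g_0$ of finite volume. Our main result compares the two.

\begin{theorem}\label{Thm:Main}
Fix $a\geq 1$ and $0<\epsilon\leq 1$. There is a constant $C=C(a,\epsilon)$ such that every $a$--model $(M,g,B)$ of size $A$ satisfies
\[
|\vol(M,g)-\vol(M,g_0)|\leq CA .
\]
Furthermore, for every $1<J\leq 2$ there are a compact set $\calX\subset (M,g)^{\geq\epsilon}$ and a $J$--bilipschitz embedding
\[
\Phi\from (M,g)^{\geq\epsilon}-\calX\hookrightarrow (M,g_0),
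\]
homotopic to the inclusion, such that
\begin{enumerate}
\item\label{Itm:Few} $\calX$ is covered by at most $CA/(J-1)^2$ balls of radius $1$, and
\item\label{Itm:Near} every point of $\calX$ is within thick distance $C\big(1+A+\log\frac{1}{J-1}\big)$ of $B$.
\end{enumerate}
\end{theorem}

There is no smallness hypothesis on $a$ or on $A$, and no hypothesis on the volume, the systole, or the cusps of $M$. Informally, geometrization repairs a local defect in a negatively curved metric by a local change. Since \eqref{Itm:Few} is linear in $A$, the theorem is informative even when $B$ is very large, as long as $A$ is a small fraction of the volume of the thick part.

The theorem has limitations. It says nothing about the metric on $\calX$ or on the thin part. Conclusion \eqref{Itm:Near} uses thick distance, so it does not exclude exceptional balls that lie far along a Margulis tube or cusp passing near $B$. Finally, although the proof consists of direct estimates from which $C$ could be computed, we do not compute it. In the range covered by \cite{FPS}, the bounds given there are much sharper.

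\subsection{How to prove the bounds}

We study the natural map $F\from (M,g_0)\to(M,g)$ of Besson, Courtois, and Gallot \cite{BCG1,BCG2}, a descendant of the Douady--Earle extension \cite{DE}. Its Jacobian is at most $1$ when the target is hyperbolic, and it is nearly an isometry wherever the Jacobian is nearly $1$. This stability is due to Besson, Courtois, and Gallot; see \cite{BBCG,Song} for other uses of it. We have to overcome two difficulties.

First, our target is not hyperbolic. At distance $d$ from $B$, the Jacobian may exceed $1$ by about $e^{-2d}$. Spheres about $B$ may have area about $e^{2d}$, so this error does not have a uniformly bounded integral. We observe that the error comes only from those rays that actually hit $B$. The invariance of Liouville measure then bounds the error by the very defect that we wish to estimate, with a small coefficient. This bounds the total defect of $F$, and proves the volume estimate and \eqref{Itm:Few}.

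Second, a bound on the total defect does not say where the defect is. To locate it, we cut both manifolds along a shell about $B$, and glue the inside of $(M,g_0)$ to the outside of $(M,g)$. Perelman's volume comparison says that this operation cannot save volume. The cost of the gluing is quadratic in the distortion on the shell, because the linearized natural map has trace-free, divergence-free strain. So the defect outside the shell is controlled by the defect on the shell. Iterating this inequality, in the manner of Brock and Bromberg's inflexibility theorem \cite{BB2}, proves \eqref{Itm:Near}.

\subsection{Application to drilling}

\begin{theorem}\label{Thm:Drill}
Fix $0<r\leq 1$ and $0<\epsilon\leq 1$. There is a constant $C=C(r,\epsilon)$ with the following property. Let $M$ be a finite-volume hyperbolic $3$--manifold, and let $\Sigma\subset M$ be a geodesic link of total length $\ell$ with an embedded tubular neighborhood of radius $r$. Give $N=M-\Sigma$ its hyperbolic metric. Then $\vol(N)-\vol(M)\leq C\ell$, and for every $1<J\leq 2$ there is a $J$--bilipschitz embedding
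\[
M^{\geq\epsilon}-\calX\hookrightarrow N,
\]
homotopic to the inclusion. Here $\calX$ is covered by at most $C\ell/(J-1)^2$ unit balls, and lies within thick distance $C\big(1+\ell+\log\frac1{J-1}\big)$ of $\Sigma$.
\end{theorem}

Very short links have embedded tubes of radius $1/2$ (see \cite[Section 5]{FPS}), and $\calX$ is empty once $C\ell<(J-1)^2$. Thus the drilling theorem for thick parts of finite-volume manifolds is the case of small $\ell$.

\subsection{Application to filling}

The \emph{normalized length} of a slope $s_j$ on a cusp torus $T_j$ is $L_j=\operatorname{len}(s_j)/\sqrt{\operatorname{area}(T_j)}$. The total normalized length $L$ of a tuple of slopes is defined by $L^{-2}=\sum L_j^{-2}$. Thick distance to a cusp means thick distance to its $\epsilon$--thin end.

\begin{theorem}\label{Thm:Fill}
Fix $\ell_0>2\pi$ and $0<\epsilon\leq 1$. There is a constant $C=C(\ell_0,\epsilon)$ with the following property. Let $N$ be a finite-volume hyperbolic $3$--manifold. Let $\mathbf s$ be a tuple of slopes, each of length at least $\ell_0$ on a disjoint collection of horocusps, with total normalized length $L$. Give $M=N(\mathbf s)$ its hyperbolic metric. Then
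\[
\vol(N)-\vol(M)\leq C/L^2,
\]
and for every $1<J\leq2$ there is a $J$--bilipschitz embedding
\[
N^{\geq\epsilon}-\calX\hookrightarrow M,
\]
homotopic to the inclusion. Here $\calX$ is covered by at most $CL^{-2}/(J-1)^2$ unit balls, and lies within thick distance $C\big(1+L^{-2}+\log\frac1{J-1}\big)$ of the filled cusps.
\end{theorem}

For comparison, a volume bound of the form $C/L^2$ follows from \cite{HK2} when $L\geq 7.5832$. For slopes that are merely longer than $2\pi$, the bound of \cite{FKP} is $\vol(M)\geq (1-(2\pi/\ell_0)^2)^{3/2}\vol(N)$, which permits a loss proportional to $\vol(N)$.

\subsection{Organization}

Section~\ref{Sec:Basics} sets up the natural map and its defect. Section~\ref{Sec:Good} describes the map near a point of small defect. Section~\ref{Sec:Total} bounds the total defect, and Section~\ref{Sec:Locate} locates it. Section~\ref{Sec:Bilip} proves the three theorems above. The appendix contains an inequality from linear algebra.

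\section{Natural map basics}\label{Sec:Basics}

Fix an $a$--model of size $A$. We write $M$ for $(M,g)$ and $M_0$ for $(M,g_0)$. Their universal covers are $\widetilde M$ and $\HH^3$, and we use the same symbol for an object and its lift. The open ball of radius $r$ about $y$ is $D(y,r)$, and the open $d$--neighborhood of $B$ is $N_d(B)$. Through Section~\ref{Sec:Total}, the positive constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $a$. They may change from line to line.

Set $\chi(y)=e^{-3a\,d(y,B)}$. We have
\begin{equation}\label{Eqn:Growth}
\vol N_d(B)\leq Ce^{2ad}A,\qquad\text{hence}\qquad \int_M\chi\leq CA.
\end{equation}
Indeed, take a maximal $1$--separated subset of $B$. The balls of radius $1/2$ about its points are disjoint and lie in $N_1(B)$, while the balls of radius $d+1$ cover $N_d(B)$. Now apply the Bishop--Gromov inequality.

\subsection{Busemann functions}

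For $\zeta\in\bdy\widetilde M$, let $b_\zeta$ be a Busemann function, and let $u(y,\zeta)=-\nabla b_\zeta(y)$ be the unit vector at $y$ pointing to $\zeta$. We write $\beta_\xi$ and $v(x,\xi)$ for the same objects in $\HH^3$. If $y_s$ is the unit speed ray from $y$ to $\zeta$, define
\[
w(y,\zeta)=\max_{s\geq0}\,e^{-s}\chi(y_s).
\]
This weight is large only when the ray soon comes close to $B$.

\begin{lemma}\label{Lem:Weight}
The following hold.
\begin{enumerate}
\item $\chi(y)\leq w(y,\zeta)\leq e^{-d(y,B)}$, and $\log w$ is $3a$--Lipschitz in $y$.
\item The function $b_\zeta$ is $C^2$. Its Hessian annihilates $u$. The eigenvalues on $u^\perp$ lie in $[a^{-1},a]$, and are equal to $1+O(w^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $s+d(y_s,B)\geq d(y,B)$, and because the distance between asymptotic rays does not increase. The second, apart from its last clause, is in \cite{HI}. For the last clause, put $t=-\log w$. The ray misses $B$ for $s<t$. On this interval the shape operator $U$ of the horospheres satisfies $U'=U^2-I$. Hence the value of $(U-I)(U+I)^{-1}$ at $s=0$ is $e^{-2t}$ times its value at $s=t$, where it has norm less than $1$.
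\end{proof}

\subsection{The natural map and its defect}

The ends of $M$ and $M_0$ are hyperbolic cusps, so after an isotopy the identity $M_0\to M$ is bilipschitz. Its lift extends to an equivariant homeomorphism $\psi\from\bdy\HH^3\to\bdy\widetilde M$. Let $\nu_x$ be the visual probability measure at $x\in\HH^3$, and let $\EE_x$ denote integration in $\xi$ against $\nu_x$. If $\beta_\xi$ is normalized to vanish at a point $o$, then $d\nu_x=e^{-2\beta_\xi(x)}d\nu_o$.

Since $\psi_*\nu_x$ has no atoms, the function $y\mapsto\EE_x b_{\psi\xi}(y)$ is proper and has positive definite Hessian. The \emph{natural map} $F$ sends $x$ to its minimum point \cite{BCG2}. Thus $F(x)$ is the unique solution $y$ of
\begin{equation}\label{Eqn:Bary}
\EE_x\,u(y,\psi\xi)=0 .
\end{equation}
The map $F$ is equivariant and $C^1$. By the Morse lemma, the measures $\psi_*\nu_x$ give uniformly small mass to narrow cones based at $x\in \widetilde M$. It follows that $F$ is at bounded distance from the identity, with a bound that may depend on the model. So $F\from M_0\to M$ is proper and properly homotopic to the identity.

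If $P\subset M_0$ is an open set bounded by a closed surface, we write $\deg_P(y)$ for the degree of $F|_P$ over $y$. It is locally constant off $F(\bdy P)$. For bounded measurable $\phi$, the area formula gives
\begin{equation}\label{Eqn:Area}
\int_P(\phi\circ F)\Jac F=\int_M\phi\,\deg_P .
\end{equation}
For $P=M_0$, the degree is $1$ everywhere.

Given $x$ and $\xi$, abbreviate $v=v(x,\xi)$, $u=u(F(x),\psi\xi)$, and $w=w(F(x),\psi\xi)$.

\begin{definition}
The \emph{defect} of $F$ at $x$ is $m(x)=\sigma(x)+\omega(x)$, where
\[
\sigma(x)=\min_\Theta\,\EE_x|\Theta v-u|^2,\qquad \omega(x)=\EE_x w^2 .
\]
The minimum is over orientation-preserving isometries $\Theta\from T_x\HH^3\to T_{F(x)}\widetilde M$. These functions descend to $M_0$, and $m\leq5$.
\end{definition}

\begin{lemma}\label{Lem:Jac}
We have $|\Jac F|\leq a^3$. There is a constant $d_0=d_0(a)\geq1$ such that
\[
\Jac F(x)\leq 1-c\,m(x)+C\omega(x)\qquad\text{whenever }d(F(x),B)\geq d_0 .
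\]
\end{lemma}

\begin{proof}
Put $H=\EE_x[u\otimes u]$, $S=\EE_x[u\otimes v]$, and $G=\EE_x[\Hess b_{\psi\xi}]$, all evaluated at $F(x)$. Differentiating \eqref{Eqn:Bary} gives $dF=2G^{-1}S$. Hence
\[
\Jac F=\frac{8\det S}{\det(I-H)}\cdot\frac{\det(I-H)}{\det G}.
\]
By Lemma~\ref{Lem:Algebra}, the first factor lies in $[-1,\,1-c\sigma]$. By Lemma~\ref{Lem:Weight}, $G\geq a^{-1}(I-H)$, which proves the first claim.

Now suppose that $d(F(x),B)\geq d_0$. Then $G\geq(1-Ce^{-2d_0})(I-H)$. If $\sigma\geq1/100$ and $d_0$ is large, this gives $\Jac F\leq1-c\sigma/2$. If $\sigma<1/100$, then $\|H-I/3\|\leq2\sqrt\sigma<1/5$. Thus
\[
G\geq I-H-C\omega I\geq(1-3C\omega)(I-H),
\]
so $\Jac F\leq1-c\sigma+C\omega$. In both cases the claim follows, as $\sigma=m-\omega$.
\end{proof}

\begin{corollary}\label{Cor:Integrated}
Let $d\geq d_0$ and $U_d=F^{-1}(N_d(B))$. For every open set $Q\subset M_0$,
\[
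c\int_Qm\;\leq\;\int_Q(1-\Jac F)+\int_{Q\cap U_d}\Jac F+Ce^{-d}\int_{M_0}\EE_xw .
\]
\end{corollary}

\begin{proof}
On $U_d$, use $m/5\leq 1=(1-\Jac F)+\Jac F$. Off $U_d$, use Lemma~\ref{Lem:Jac} and $\omega\leq e^{-d}\,\EE_xw$.
\end{proof}

\subsection{Volume comparison}

We use the following consequence of Perelman's work (see \cite[Section 93]{KL} and \cite{AST}). If a closed $3$--manifold $Y$ has a metric of scalar curvature $R\geq-6$, then $\vol(Y)\geq v_3\|Y\|$. Here $\|Y\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. Write $R_-=\max(-R,0)$.

\begin{proposition}\label{Prop:Perelman}
Let $Y$ be a complete Riemannian $3$--manifold that is closed or has finitely many ends, each a rank two hyperbolic cusp. If there is a proper map $Y\to M$ of degree one, then
\[
\vol(M_0)\leq\int_Y(R_-/6)^{3/2}.
\]
\end{proposition}

\begin{proof}
First let $Y$ be any closed manifold with $\|Y\|>0$, and let $\lambda$ be the Yamabe constant of its conformal class. There is a conformal metric of unit volume and constant scalar curvature $\lambda$. Rescaling it and applying Perelman's inequality shows that $\lambda<0$ and $(|\lambda|/6)^{3/2}\geq v_3\|Y\|$. H\"older's inequality, applied to the Yamabe quotient, gives $|\lambda|\leq\|R_-\|_{L^{3/2}}$. Hence $v_3\|Y\|\leq\int(R_-/6)^{3/2}$. In the closed case we are done, because $v_3\|Y\|\geq v_3\|M\|=\vol(M_0)$.

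If there are cusps, truncate $Y$ along deep horotori and double it. The metric can be smoothed, with bounded curvature, in a region of arbitrarily small volume. The double has a degree one map to the double of the compact core of $M$, whose simplicial volume is $2\vol(M_0)/v_3$ \cite{Soma,Thurston}. Apply the first paragraph and let the depth tend to infinity.
\end{proof}

\section{The natural map near a good point}\label{Sec:Good}

We call $x$ \emph{good} if $m(x)\leq\eta$, where $\eta=\eta(a)>0$ is small enough for the next two lemmas to hold.

\begin{lemma}\label{Lem:Good}
There is a constant $C_1=C_1(a)\geq1$ such that the following hold for every good point $x\in\HH^3$, on the closed unit ball about $x$.
\begin{enumerate}
\item\label{Itm:Diffeo} $F$ is a $(1+C\sqrt{m(x)})$--bilipschitz embedding, whose image contains $D(F(x),1/2)$. The bilipschitz constant is at most $2$, and $1/2\leq\Jac F\leq2$.
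\item\label{Itm:Harnack} $m\leq C_1m(x)$.
\item\label{Itm:Steer} At $x$, we have $\EE_x|dF(v)-u|^2\leq Cm(x)$.
\end{enumerate}
\end{lemma}

The map $F$ need not be smooth enough for curvature computations, so we also need a smooth approximation.

\begin{lemma}\label{Lem:Smooth}
There is a smooth equivariant map $\bar F$, defined near the set of good points, with the following properties at each good point $x$. The maps $F$ and $\bar F$ differ by $O(m(x))$ in $C^1$, and $|\nabla d\bar F|\leq C$. The tensor $h=\bar F^*g-g_0$ satisfies
\[
|h|_{C^2}\leq C\sqrt{m(x)},\qquad |\tr h|_{C^2}+|\dv h|_{C^1}\leq Cm(x).
\]
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{Lem:Good} and \ref{Lem:Smooth}]
Write $m=m(x)$. Since $\omega(x)\geq\chi(F(x))^2$, a small choice of $\eta$ forces $d(F(x),B)>2$. Identify $D(F(x),2)\subset\widetilde M$ with $D(x,2)\subset\HH^3$, by the isometry whose derivative realizes $\sigma(x)$. Identify $\bdy\HH^3$ with the unit sphere in $T_x\HH^3$. Put $\xi'=u(x,\psi\xi)$ and $w_\xi=w(x,\psi\xi)$, so that
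\[
\EE_x|\xi'-\xi|^2+\EE_xw_\xi^2=m .
\]

The vector fields $u(\cdot,\psi\xi)$ and $v(\cdot,\xi')$ agree at $x$. The second satisfies the equation $\nabla_Yv=-Y+\langle Y,v\rangle v$. By Lemma~\ref{Lem:Weight}, the first satisfies the same equation up to an error $O(w_\xi^2)|Y|$. Gronwall's inequality along radial geodesics gives
\begin{equation}\label{Eqn:Fields}
u(\cdot,\psi\xi)=v(\cdot,\xi')+O(w_\xi^2)\qquad\text{in }C^1(D(x,2)).
\end{equation}

Let $\dot v(y,\xi)$ be the derivative of $v(y,\cdot)$ at $\xi$, in the direction of the tangential part of $\xi'-\xi$. For $d(p,x)\leq1$, the density of $\nu_p$ with respect to $\nu_x$ is bounded, together with its derivatives in $p$. So Taylor's theorem and \eqref{Eqn:Fields} give
\begin{equation}\label{Eqn:Expand}
\EE_p\,u(y,\psi\xi)=\EE_p\,v(y,\xi)+\EE_p\,\dot v(y,\xi)+O(m),
\end{equation}
in $C^1$ as a function of $p$ and of $y\in D(x,3/2)$. The first term on the right vanishes only at $y=p$, where its derivative in $y$ is $-\frac23I$. The second term is $O(\sqrt m)$ in each $C^k$. By the implicit function theorem and \eqref{Eqn:Bary},
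\begin{equation}\label{Eqn:Linear}
F(p)=\exp_p\big(V(p)+O(m)\big)\ \text{ in }C^1,\qquad V(p)=\tfrac32\,\EE_p\,\dot v(p,\xi).
\end{equation}

In particular, $F$ is within $O(\sqrt m)$ of the identity in $C^1$. This proves \eqref{Itm:Diffeo} and \eqref{Itm:Steer}. By \eqref{Eqn:Fields}, the vector $u(F(p),\psi\xi)$ differs from the parallel transport of $v(p,\xi)$ by $O(|\xi'-\xi|+w_\xi^2+\sqrt m)$. Hence $\sigma(p)\leq Cm$. Also $\omega(p)\leq C\omega(x)$, because $\log w$ is Lipschitz. This proves \eqref{Itm:Harnack}.

Next, we claim that the strain $\mathcal L_Vg_0$ is trace-free and divergence-free. This is a known property of the visual extension of a vector field \cite{Reimann,McMullen}, and it is quickly checked. The field $V$ is a superposition of the fields $p\mapsto e^{-2\beta_\xi(p)}\dot v(p,\xi)$. Use upper half-space coordinates $(x_1,x_2,z)$ with $\xi=\infty$. Then $e^{-2\beta_\xi}$ is a multiple of $z^2$ and, after a rotation, $\dot v$ is a multiple of $z^2\bdy_{x_1}$. So it suffices to consider $z^4\bdy_{x_1}$. In the standard orthonormal coframe, its strain is $\phi(z)(e^1\otimes e^3+e^3\otimes e^1)$ with $\phi=4z^3$. This tensor is trace-free, and its divergence is $(z\phi'-3\phi)e^1=0$.

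Finally, we define $\bar F$. At distance more than $1/4$ from $B$, let $\bar b_\zeta$ be the average of $b_\zeta$ against a fixed smooth radial kernel of radius $1/4$. Let $\bar F(p)$ be the critical point of $\EE_p\bar b_{\psi\xi}$ near $F(p)$. Averaging changes a Busemann function of $\HH^3$ only by a constant, because the stabilizer of its center acts transitively. Hence \eqref{Eqn:Fields} gives
\[
-\nabla\bar b_{\psi\xi}=v(\cdot,\xi')+O(w_\xi^2)\qquad\text{in }C^3(D(x,3/2)).
\]
So the analogue of \eqref{Eqn:Expand} holds in $C^3$. It follows that the critical point exists, is locally unique, and depends smoothly on $p$, and that $\bar F$ satisfies \eqref{Eqn:Linear} in $C^3$ with the same $V$. Therefore $h=\mathcal L_Vg_0+O(m)$ in $C^2$. Lemma~\ref{Lem:Smooth} now follows from the claim.
\end{proof}

\section{Bounding the total defect}\label{Sec:Total}

The next lemma controls the last term in Corollary~\ref{Cor:Integrated}. The idea is that a ray in $M$ follows the image of the corresponding ray in $M_0$ until the latter meets some defect.

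\begin{lemma}\label{Lem:Rays}
$\displaystyle\int_{M_0}\EE_xw\leq CA+C\int_{M_0}m$.
\end{lemma}

\begin{proof}
The pairs $(x,\xi)$ form the unit tangent bundle of $M_0$. The Liouville measure $\mu=d\nu_x\,dx$ is invariant under the geodesic flow $(x,\xi)\mapsto(x_s,\xi)$. Define
\[
q=|dF(v)-u|,\qquad \phi=q^2\,\mathbf 1_{\{m\leq\eta\}}+\mathbf 1_{\{m>\eta/C_1\}} .
\]
By Lemma~\ref{Lem:Good}\eqref{Itm:Steer}, we have $\int\phi\,d\mu\leq C\int m$.

Let $T=T(x,\xi)\in[0,\infty]$ be the supremum of the times $t$ such that $x_s$ is good for all $s\leq t$ and $\int_0^tq\,ds\leq1$. Put $T=0$ if $x$ is not good. Suppose that $T<n$ for an integer $n\geq1$. If some $x_s$ with $s\leq n$ is not good, then $m>\eta/C_1$ on $[s,s+1]$, by Lemma~\ref{Lem:Good}\eqref{Itm:Harnack}. Otherwise $\int_0^nq\,ds>1$, so $\int_0^nq^2ds>1/n$. In either case $\int_0^{n+1}\phi\,ds\geq1/n$. By invariance of $\mu$,
\[
\mu\{T<n\}\leq Cn(n+1)\int m,\qquad\text{hence}\qquad\int e^{-T}d\mu\leq C\int m .
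\]

Let $y_s$ be the ray from $F(x)$ to $\psi\xi$. It is a flow line of $-\nabla b_{\psi\xi}$, and this flow does not increase distances. The velocity of the path $F(x_s)$ differs from $-\nabla b_{\psi\xi}$ by $q$. Thus $d(y_s,F(x_s))\leq1$ for $s<T$. For such $s$, the map $F$ is also $2$--Lipschitz on the unit ball about $x_s$. Splitting the maximum in the definition of $w$ at time $T$, we obtain
\[
w\leq e^{-T}+C\int_0^\infty e^{-s}\chi(F(x_s))\,ds .
\]
Integrate, and use the invariance of $\mu$ again:
\[
\int_{M_0}\EE_xw\leq C\int_{M_0}m+C\int_{M_0}\chi\circ F .
\]
Finally, $\Jac F\geq1/2$ at good points, and $|\Jac F|\leq a^3$ everywhere. So \eqref{Eqn:Area} and \eqref{Eqn:Growth} give
\[
\int_{M_0}\chi\circ F\leq2\int_{M_0}(\chi\circ F)\Jac F+C\vol\{m>\eta\}\leq CA+C\int_{M_0}m. \qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:Total}
We have
\[
|\vol(M_0)-\vol(M)|\leq CA,\qquad\int_{M_0}m\leq CA,\qquad\int_{M_0}\EE_xw\leq CA .
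\]
\end{theorem}

\begin{proof}
Apply Corollary~\ref{Cor:Integrated} with $Q=M_0$. By \eqref{Eqn:Area}, \eqref{Eqn:Growth}, and Lemma~\ref{Lem:Rays},
\[
c\int m\leq\vol(M_0)-\vol(M)+Ce^{2ad}A+Ce^{-d}\Big(A+\int m\Big).
\]
Fix $d=d(a)$ so large that $Ce^{-d}\leq c/2$. Since $\int m$ is finite, we may absorb it on the left:
\[
0\leq\frac c2\int m\leq\vol(M_0)-\vol(M)+CA .
\]
On the other hand, the scalar curvature of $g$ is $-6$ off $B$, and at least $-6a^2$ on $B$. Proposition~\ref{Prop:Perelman} therefore gives $\vol(M_0)\leq\vol(M)+a^3A$. This proves the first two inequalities. The third follows from Lemma~\ref{Lem:Rays}.
\end{proof}

\section{Locating the defect}\label{Sec:Locate}

Fix $0<\epsilon\leq1$. From now on, constants may depend on $\epsilon$ as well as $a$. Let $\tau\from M\to[0,\infty)$ be the thick distance to $B$. This function is $1$--Lipschitz, is at most $d(\cdot,B)$, and is locally constant on the open set $M-M^{\geq\epsilon}$.

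\subsection{Inverse branches}

We have no Lipschitz bound on $F$ away from the good points, and $F$ need not be injective. Nevertheless, it has a preferred inverse wherever the defect is small. For an open set $Q\subset M_0$ and a point $y\in M$, put
\[
E(Q,y)=\int_{Q\cap F^{-1}(\overline{D}(y,1))}m .
\]

\begin{lemma}\label{Lem:Branch}
There is a constant $\eta_1>0$ with the following property. Let $Q$ be $M_0$, or an open subset bounded by a closed surface. Suppose that $\injrad(y)\geq\epsilon/4$, that $D=D(y,\epsilon/100)$ misses $F(\bdy Q)$, that $\deg_Q=1$ on $D$, and that $E(Q,y)<\eta_1$. Then:
\begin{enumerate}
\item $y$ has exactly one good preimage $\Phi(y)$ in $Q$, and $m(\Phi(y))\leq CE(Q,y)$.
\item There is a $C^1$ right inverse $s\from D\to Q$ of $F$, with $s(y)=\Phi(y)$, whose image consists of good points.
\item\label{Itm:Lonely} Some $y'\in D$ has no preimage in $Q$ other than $s(y')$.
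\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Good}, each good point $x\in Q\cap F^{-1}(D)$ lies on a $C^1$ right inverse $s\from D\to M_0$, along which $\Jac F>0$ and $m\leq C_1m(x)$. Its image lies in $Q$, since $D$ misses $F(\bdy Q)$. Two such right inverses that meet must coincide.

The points of $D$ with a preimage in $Q\cap\{m>\eta/C_1\}$ have total volume at most $a^3C_1E(Q,y)/\eta$. For small $\eta_1$, this is less than $\vol(D)$. So there is a point $y'\in D$ all of whose preimages in $Q$ satisfy $m\leq\eta/C_1$. These preimages have positive Jacobian, and the degree is $1$, so there is exactly one. Let $s$ be the right inverse through it. Then the image of $s$ consists of good points. Any good preimage of $y$ in $Q$ lies on a right inverse over $D$, which must pass through $s(y')$ and hence equals $s$.

Finally, Lemma~\ref{Lem:Good}\eqref{Itm:Harnack} gives $m\geq m(s(y))/C_1$ on $s(D)$, a set of volume at least $\vol(D)/2$. Thus $m(s(y))\leq CE(Q,y)$.
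\end{proof}

By uniqueness, $\Phi$ is $C^1$ on any open set of points $y$ that satisfy the hypotheses.

\subsection{Cutting and pasting}

\begin{definition}
An open set $Q\subset M_0$ is \emph{$k$--admissible} if there is a closed surface $S\subset M_0$, possibly empty or disconnected, such that $F(S)\subset\{\tau<k\}$, the set $Q$ is a union of components of $M_0-S$, and every other component has degree $0$ over $\{\tau>k\}$.
\end{definition}

Such a set has degree $1$ over $\{\tau>k\}$, and is $k'$--admissible for all $k'\geq k$. The whole of $M_0$ is $k$--admissible for every $k$.

\begin{proposition}\label{Prop:Shell}
There is a constant $\eta_2>0$ with the following property. Let $Q$ be $k$--admissible, let $j\geq\max(k,d_0)+2$, and suppose that
\[
E=\int_{Q\cap F^{-1}\{|\tau-j|<2\}}m\;\leq\;\eta_2 .
\]
Then there is a $(j+1)$--admissible set $Q^+$ with
\[
\int_{Q^+}m\leq CE+CAe^{-j}.
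\]
\end{proposition}

\begin{proof}
If $\{\tau>j+1\}$ is empty, take $Q^+=\emptyset$. Otherwise, we proceed in five steps.

\smallskip
\emph{Step 1: the shell.} Let $\Lambda$ be the frontier of $\{\tau>j\}$. Since $\tau$ is locally constant on the thin part, $\Lambda$ is a compact subset of $M^{\geq\epsilon}$. For $i=1,2,3$, let $Z_i$ be the open $(i\epsilon/20)$--neighborhood of $\Lambda$. On $Z_3$ the metric is hyperbolic, the injectivity radius is at least $\epsilon/4$, and $|\tau-j|<1$.

Let $\varphi\from M\to[0,1]$ be the average of the indicator function of $\{\tau>j\}$ against a smooth radial kernel of radius $\epsilon/40$. Its $C^2$ norm is bounded, and outside a compact subset of $Z_1$ it equals the indicator function. Choose a regular value $t\in(0,1)$, and let $\Sigma'=\varphi^{-1}(t)$. This is a non-empty closed surface in $Z_1$.

\smallskip
\emph{Step 2: smoothing the map over the shell.} If $\eta_2<\eta_1$, then Lemma~\ref{Lem:Branch} gives a $C^1$ right inverse $\Phi\from Z_3\to Q$, with $m\leq CE$ on its image. We call $\Phi(Z_3)$ the \emph{sheet}. The integral of $m$ over the sheet is at most $E$.

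By Lemma~\ref{Lem:Smooth}, the map $\bar F\circ\Phi$ differs from the identity by $O(m\circ\Phi)$ in $C^1$. Interpolate along geodesics, using a cutoff with bounded derivative. For small $\eta_2$, this gives a compactly supported $C^1$ diffeomorphism $\Psi$ of $Z_3$ that equals $\bar F\circ\Phi$ on $Z_2$ and satisfies the same estimate. Define $F^\sharp$ to be $\Psi\circ F$ on the sheet and $F$ elsewhere. Then $F^\sharp$ is properly homotopic to the identity, and
\begin{equation}\label{Eqn:Sharp}
\int_{M_0}|\Jac F^\sharp-\Jac F|\leq CE .
\end{equation}
It maps the sheet diffeomorphically onto $Z_3$, with inverse $\Phi^\sharp=\Phi\circ\Psi^{-1}$. For small $\eta_2$, it equals $\bar F$ on $\Omega=\Phi^\sharp(Z_1)$. Let $\Sigma=\Phi^\sharp(\Sigma')$.

\smallskip
\emph{Step 3: matching the complementary components.} In this step, degrees are taken with respect to $F^\sharp$. Let $P$ be a component of $M_0-\Sigma$. The sheet is open and closed in the preimage of $Z_3$, and it contains $\Sigma$. So the preimages that lie in $P$ but not on the sheet have a total degree that is locally constant on $Z_3$.

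We claim that this degree is $0$. Let $S$ be the surface that exhibits $Q$ as admissible. A component of $M_0-S$ outside $Q$ misses $\Sigma$. It is therefore contained in $P$ or disjoint from $P$, and it contributes degree $0$. As for $Q$ itself, Lemma~\ref{Lem:Branch}\eqref{Itm:Lonely} shows that each component of $Z_3$ contains a point with no preimage in $Q$ off the sheet. This proves the claim. Consequently, for $y\in Z_3-\Sigma'$, we have $\deg_P(y)=1$ if $\Phi^\sharp(y)\in P$, and $\deg_P(y)=0$ otherwise.

Every component $P'$ of $M-\Sigma'$ meets $Z_3$, and each function $\deg_P$ is constant on $P'$. So exactly one component $P$ has degree $1$ over $P'$, this component contains $\Phi^\sharp(P'\cap Z_3)$, and all others have degree $0$ over $P'$. Every $P$ borders $\Sigma$, so the assignment $P'\mapsto P$ is onto.

A closed two-sided surface with $n$ components cuts a connected manifold into $n+1-b$ pieces, where $b$ is the dimension of the span of the dual classes of its components in $H^1(M;\mathbb Q)$. Corresponding components of $\Sigma$ and $\Sigma'$ are homologous, since $F^\sharp$ is homotopic to the identity. Thus the two complements have equally many components, and $P'\mapsto P$ is a bijection.

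Let $Q^+$ be the union of the components that correspond to those of $\{\varphi>t\}$. It is bounded by $\Sigma$. It has degree $1$ over $\{\varphi>t\}$ and degree $0$ over $\{\varphi<t\}$. The maps $F$ and $F^\sharp$ have the same degrees outside $Z_3$, so $Q^+$ is $(j+1)$--admissible.

\smallskip
\emph{Step 4: the competitor.} Glue $M_0-Q^+$ to $\{\varphi\geq t\}\subset M$, using $\bar F\from\Sigma\to\Sigma'$. By Step 3, the result $Y$ is connected. It has a proper degree one map to $M$, given by $F^\sharp$ on the first piece and by the inclusion on the second.

The manifold $Y$ contains a copy of $Z_1$, which we identify with $\Omega$. On $\Omega$, put
\[
\hat g=g_0+\varphi_0h,\qquad\text{where }\varphi_0=\varphi\circ\bar F\text{ and }h=\bar F^*g-g_0 .
\]
Extend $\hat g$ by $g_0$ over the rest of the first piece, and by $g$ over the rest of the second. The resulting metric is smooth, and it is hyperbolic outside $\Omega$, because the second piece misses $B$.

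At a hyperbolic metric, the linearization of scalar curvature sends a tensor $\kappa$ to $-\Delta\tr\kappa+\dv\dv\kappa+2\tr\kappa$. So Lemma~\ref{Lem:Smooth} gives, on $\Omega$,
\[
R(\hat g)+6=\langle\Hess\varphi_0,h\rangle+O(m),\qquad d\vol_{\hat g}=(1+O(m))\,d\vol_{g_0}.
\]
The term $\langle\Hess\varphi_0,h\rangle$ is only $O(\sqrt m)$ pointwise. However, $d\varphi_0$ has compact support in $\Omega$, so
\[
\int_\Omega\langle\Hess\varphi_0,h\rangle=-\int_\Omega\langle d\varphi_0,\dv h\rangle=O(E).
\]
Since $(R_-/6)^{3/2}=1-\frac14(R+6)+O((R+6)^2)$, it follows that
\[
\int_\Omega(R_-/6)^{3/2}\,d\vol_{\hat g}=\vol_{g_0}(\Omega)+O(E).
\]
The volume forms of $g_0$ and $\bar F^*g$ on $\Omega$ also agree up to a factor $1+O(m)$. Thus Proposition~\ref{Prop:Perelman} gives
\[
\vol(M_0)\leq\vol_{g_0}(M_0-Q^+)+\vol_g\{\varphi>t\}+CE .
\]
By Step 3, $\vol_g\{\varphi>t\}=\int_{Q^+}\Jac F^\sharp$. Using \eqref{Eqn:Sharp}, we conclude that
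\begin{equation}\label{Eqn:Outside}
\int_{Q^+}(1-\Jac F)\leq CE .
\end{equation}

\smallskip
\emph{Step 5: the conclusion.} Apply Corollary~\ref{Cor:Integrated} to $Q^+$, with $d=j-1$. The set $N_d(B)$ lies in $\{\tau<j-1\}$, over which $Q^+$ has degree $0$. So $\int_{Q^+\cap U_d}\Jac F=0$, by \eqref{Eqn:Area}. The other two terms are bounded by \eqref{Eqn:Outside} and Theorem~\ref{Thm:Total}.
\end{proof}

\begin{corollary}\label{Cor:Decay}
For every $0<\delta\leq1$ there is a $k$--admissible set $Q$ with
\[
\int_Qm<\delta\qquad\text{and}\qquad k\leq C\big(1+A+\log(1/\delta)\big).
\]
\end{corollary}

\begin{proof}
Suppose that $Q$ is $k$--admissible, with $k\geq d_0$. Put $I=\int_Qm$, and let $n\geq I/\eta_2$ be a positive integer. The slabs $\{|\tau-j|<2\}$ for $j=k+4,k+8,\dots,k+4n$ are disjoint. So one of them has $E\leq I/n$. Proposition~\ref{Prop:Shell} gives a $(k+4n+1)$--admissible set $Q^+$ with
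\begin{equation}\label{Eqn:Step}
\int_{Q^+}m\leq\frac{CI}{n}+CAe^{-k}.
\end{equation}

Start with $Q=M_0$ and $k=d_0+A$, so that $Ae^{-k}\leq1$. By Theorem~\ref{Thm:Total}, one step with $n$ of order $1+A$ produces an admissible set whose defect $I_0$ is bounded by a constant.

Now repeat the step with a fixed $n$ such that $C/n\leq1/4$ in \eqref{Eqn:Step}. The successive defects satisfy $I_{i+1}\leq I_i/4+Ce^{-i}$. They are thus bounded by a constant independent of $n$, and we may choose $n$ so that the condition $n\geq I_i/\eta_2$ holds at every step. The recursion gives $I_i\leq C2^{-i}$. Each step increases $k$ by a constant, and the corollary follows.
\end{proof}

\section{Bilipschitz estimates in the thick part}\label{Sec:Bilip}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The volume estimate is part of Theorem~\ref{Thm:Total}. Given $J$, put $\delta=c(J-1)^2$, with $c$ so small that $\delta\leq\min(\eta_1,1)$ and the following holds: whenever Lemma~\ref{Lem:Branch} applies with $E(Q,y)<\delta$, the map $F$ is $J$--bilipschitz at $\Phi(y)$. This is possible by Lemma~\ref{Lem:Good}\eqref{Itm:Diffeo}.

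Take $k$ and $Q$ from Corollary~\ref{Cor:Decay}, and define open sets
\begin{align*}
W_1&=\{y:\injrad(y)>\epsilon/4,\ E(M_0,y)<\delta\},\\
W_2&=\{y:\injrad(y)>\epsilon/4,\ \tau(y)>k+1\}.
\end{align*}
Lemma~\ref{Lem:Branch}, applied to $M_0$ and to $Q$, gives $C^1$ right inverses of $F$ over $W_1$ and over $W_2$. They agree on the overlap, because a point of $W_1$ has only one good preimage in $M_0$. Together they define a right inverse $\Phi\from W_1\cup W_2\to M_0$, which is a $J$--bilipschitz embedding. Since $F$ is homotopic to the identity, $\Phi$ is homotopic to $F\circ\Phi$, which is the inclusion.

Let $\calX=M^{\geq\epsilon}-(W_1\cup W_2)$. Then $\tau\leq k+1$ on $\calX$, which is conclusion \eqref{Itm:Near}. The closed unit balls about the points of a maximal $3$--separated subset of $\calX$ are disjoint, and the preimage of each carries defect at least $\delta$. By Theorem~\ref{Thm:Total}, there are at most $CA/\delta$ such points. The balls of radius $3$ about them cover $\calX$. By the Bishop--Gromov inequality, each of these is covered by a bounded number of unit balls. This is conclusion \eqref{Itm:Few}.
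\end{proof}

\subsection{Drilling and filling}

It remains to check that the classical negatively curved metrics are models with the right size.

\begin{lemma}\label{Lem:DrillModel}
In the setting of Theorem~\ref{Thm:Drill}, $N$ carries an $a(r)$--model metric of size at most $C(r)\ell$. It agrees with the metric of $M$ outside the $r$--tubes about $\Sigma$, and the regions that replace these tubes have total volume at most $C(r)\ell$.
\end{lemma}

\begin{proof}
This is a version of Kerckhoff's construction \cite{Agol}. Choose smooth positive functions $p_1,p_2$ on $(-\infty,r)$, depending only on $r$, with $p_i'<1$. We require that they equal $\tanh\rho$ and $\coth\rho$ respectively on $[r/2,r)$, and that both equal $1$ for $\rho$ sufficiently negative. Let $f_i$ solve $f_i'=f_i/p_i$, with $f_1=\sinh\rho$ and $f_2=\cosh\rho$ on $[r/2,r)$. In cylindrical coordinates, replace each tube by
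\[
d\rho^2+f_1(\rho)^2d\theta^2+f_2(\rho)^2dz^2,\qquad -\infty<\rho<r .
\]
The curvature operator is diagonal. The curvatures of the coordinate planes are $-(1-p_1')/p_1^2$, $-(1-p_2')/p_2^2$, and $-1/(p_1p_2)$. These are negative, and they equal $-1$ outside a compact interval of values of $\rho$. Let $B$ be the region corresponding to that interval. The volume of each new end is a fixed multiple of the length of the corresponding geodesic, and the $1$--neighborhood of a tube in $M$ has volume at most $\pi\sinh^2(r+1)$ times that length.
\end{proof}

\begin{lemma}\label{Lem:FillModel}
In the setting of Theorem~\ref{Thm:Fill}, $M$ carries an $a(\ell_0)$--model metric of size at most $C(\ell_0)/L^2$. It agrees with the metric of $N$ outside the horocusps on which the slopes have length exactly $\ell_0$, and $B$ is the union of the filling solid tori.
\end{lemma}

\begin{proof}
Shrink the horocusps until every slope has length $\ell_0$. The $j$-th torus then has area $\ell_0^2/L_j^2$. The Gromov--Thurston construction \cite{BH} gives a negatively curved metric on $D^2\times\mathbb R$ that depends only on $\ell_0$, is invariant under rotations and translations, and is the cusp metric near the boundary, with meridian length $\ell_0$. Each filling solid torus is a quotient of this one space by a screw motion. So its curvature is pinched in terms of $\ell_0$, and its volume is a fixed multiple of its boundary area. The $1$--neighborhood of a horocusp in $N$ has volume at most $e^2/2$ times that area.
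\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Drill} and \ref{Thm:Fill}]
Let $Y$ be the original hyperbolic manifold, and let $T\subset Y$ be the union of the tubes or horocusps replaced in the lemmas above. Let $A'$ be $\ell$ or $L^{-2}$, respectively. The model has size at most $CA'$, and its volume differs from $\vol(Y)$ by at most $CA'$. The volume bounds therefore follow from Theorem~\ref{Thm:Main}.

Outside the closed $1$--neighborhood $T_1$ of $T$, the manifold $Y$ and the model have the same $\epsilon$--thick part. Restrict the embedding of Theorem~\ref{Thm:Main} to this common region, and add $T_1\cap Y^{\geq\epsilon}$ to the exceptional set. The $1$--neighborhood of $T_1$ has volume at most $CA'$, so the added set is covered by at most $CA'$ unit balls. The remaining exceptional points are covered by at most $CA'/(J-1)^2$ balls of radius $1/2$ centered outside $T_1$, and these are also balls of $Y$.

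Every point of $T_1$ is within bounded thick distance of $\Sigma$, or of the filled cusps. In the second case, this holds because each slope becomes shorter than $\epsilon$ at a bounded depth in its horocusp. Finally, take a path in the model from $B$ to a point outside $T_1$. After its last exit from the $1$--neighborhood of the replaced region, it is a path in $Y$ with the same thick length. This transfers conclusion \eqref{Itm:Near} to $Y$.
\end{proof}

\appendix

\section{The Jacobian inequality}

The following is a quantitative form, in dimension three, of the inequality at the heart of \cite{BCG1}.

\begin{lemma}\label{Lem:Algebra}
Let $u$ and $v$ be random unit vectors in oriented Euclidean $3$--spaces, with $v$ uniformly distributed. Put $H=\EE[u\otimes u]$, $S=\EE[u\otimes v]$, and $\sigma=\min_\Theta\EE|\Theta v-u|^2$, where $\Theta$ ranges over orientation-preserving isometries. If $I-H$ is invertible, then
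\[
-1\leq\frac{8\det S}{\det(I-H)}\leq1-c\sigma
\]
for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Since $\sigma\leq4$, we may assume that $\det S\neq0$. As $\EE[v\otimes v]=I/3$, the Cauchy--Schwarz inequality shows that $T=\sqrt3H^{-1/2}S$ has operator norm at most $1$.

Let $h_i$ be the eigenvalues of $H$, which sum to $1$. Let $s_2$ and $s_3$ be their second and third elementary symmetric functions, and put $\theta^2=\sum(h_i-\frac13)^2$. Then
\[
\det(I-H)=s_2-s_3,\qquad s_2=\tfrac13-\tfrac12\theta^2,\qquad s_3\leq s_2^2/3,
\]
where the last relation is Newton's inequality. Therefore
\begin{equation}\label{Eqn:Ratio}
\frac{8|\det S|}{\det(I-H)}=\frac{8\sqrt{s_3}\,|\det T|}{3\sqrt3\,(s_2-s_3)}\leq\frac{8|\det T|}{9-3s_2}=\frac{|\det T|}{1+\frac3{16}\theta^2}.
\end{equation}
This proves the lower bound, and it remains to treat the case $\det S>0$.

Write $T=P\Theta$, where $P$ is symmetric with eigenvalues $t_i\in(0,1]$, and $\Theta$ is an orientation-preserving isometry. Then $\EE\langle\Theta v,u\rangle=\tr(H^{1/2}P)/\sqrt3$. Hence
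\[
\sigma\leq\sum_i\Big(\sqrt{h_i}-\tfrac1{\sqrt3}\Big)^2+\tfrac2{\sqrt3}\tr\big(H^{1/2}(I-P)\big)\leq3\theta^2+2\sum_i(1-t_i).
\]
On the other hand, $\det T\leq\min t_i\leq1-\frac13\sum(1-t_i)$, and $\theta^2\leq2/3$. Substituting these into \eqref{Eqn:Ratio} gives the upper bound.
\end{proof}

\end{document}
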